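\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title[Sz\"oll\H{o}si's families via vanishing subsums]{Sz\"oll\H{o}si's two-parameter families of complex Hadamard matrices of order $6$ via vanishing subsums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of Sz\"oll\H{o}si's theorem on the two-parameter families $X_6(\alpha)$ and $X_6^T(\alpha)$ of complex Hadamard matrices. The inner product of two rows from the same half of such a matrix is, up to a phase, the sum of the six roots of two cubics. For $|\alpha|\neq0,1$ no proper part of this sum vanishes. This one observation shows both that the families are non-affine and that they differ from the Fourier families. The argument also confirms Sz\"oll\H{o}si's expectation that the Fourier families are met only at $\alpha=0$.
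\end{abstract}
\maketitle
{\bf 2020 Mathematics Subject Classification.} Primary 05B20.

\section{Introduction}

A complex Hadamard matrix is a square matrix with orthogonal rows and with entries on the unit circle $\T$. Two such matrices are \emph{equivalent}, $H\sim K$, if one arises from the other by permuting rows and columns and multiplying them by elements of $\T$. Haagerup \cite{haagerup} determined all equivalence classes up to order $5$. In order $6$ the list known in 2008 consisted of a few individual matrices, the one-parameter families $D_6$, $B_6$ and $M_6$ of Di\c{t}\u{a} \cite{dita}, Beauchamp and Nicoara \cite{BN}, and Matolcsi and Sz\"oll\H{o}si \cite{MS}, and the two-parameter affine Fourier families $F_6(a,b)$ and $F_6^T(a,b)$ (see \cite{karol}). Sz\"oll\H{o}si \cite[Theorem 2.2]{Sz} then added two non-affine two-parameter families, $X_6(\alpha)$ and $X_6^T(\alpha)$, built from circulant blocks. They were later placed inside Karlsson's three-parameter family \cite{K}. Matszangosz and Sz\"oll\H{o}si \cite{MSz} characterized them by means of Gr\"obner bases, and Ranchin \cite{R} determined their intersection with Karlsson's two-parameter family. For the recent classification in order $6$ see \cite{CT}. Our proof relies on none of these results.

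The argument in \cite{Sz} describes the parameter region through tangents to a deltoid, obtains a cubic by elimination, and compares the $36$ choices of roots by computer. To show that the families are new, it identifies $X_6(1)$ with Di\c{t}\u{a}'s matrix, uses the fact that this matrix lies outside the Fourier families, and passes by continuity to an unspecified neighbourhood of $\alpha=1$. Non-affinity is stated without proof. So is the generic inequivalence of $X_6(\alpha)$ and its transpose, which is credited there to Bengtsson.

We keep Sz\"oll\H{o}si's block matrix, his cubic and his count of parameters, and replace the other steps. Vieta's formulas take the place of the geometry and the elimination, and three block identities take the place of the computer. A lemma of a few lines on vanishing subsums replaces the detour through Di\c{t}\u{a}'s matrix. It works for every $\alpha\neq0$, and it yields non-affinity as well. Finally, a $3\times3$ determinant tells the two families apart.

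The use of vanishing subsums is not new in itself. Tadej and \.Zyczkowski \cite{karol} described affine families through them. Banica, Bichon and Schlenker \cite{BBS} classified the matrices of order $6$ all of whose row inner products split into vanishing pairs or triples, and vanishing pairs are the ``cancelling rows'' of \cite{MSz}. The invariants below are in the spirit of Haagerup's invariant set \cite{haagerup}.

Section $2$ contains the construction and the complete proof. In section $3$ we observe that the exceptional values $\alpha=0$ and $|\alpha|=1$ correspond to the Fourier and Di\c{t}\u{a} families.

\section{The construction}

As in \cite{Sz}, let $\D$ be the set of those $\alpha\in\mathbb{C}$ for which both $\alpha$ and $-\alpha$ have the form $x+y+\frac1{xy}$ with $x,y\in\T$. Thus $\alpha\in\D$ means that there are $x,y,z,u,v,w\in\T$ with
\begin{equation}\label{six}
x+y+z=\alpha,\qquad u+v+w=-\alpha,\qquad xyz=uvw=1.
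\end{equation}
Then $xy+yz+zx=\bar z+\bar x+\bar y=\bar\alpha$, and so
\begin{equation}\label{cubic}
(t-x)(t-y)(t-z)=t^3-\alpha t^2+\bar\alpha t-1=:f_\alpha(t).
\end{equation}
Hence for $\alpha\in\D$ the unimodular solutions of \eqref{six} are exactly the lists $(x,y,z)$ of the roots of $f_\alpha$ and $(u,v,w)$ of the roots of $f_{-\alpha}$, in any order. Roots are always counted with multiplicity.

\subsection*{The matrix}
Let $\Circ(a,b,c)$ be the circulant matrix with rows $(a,b,c)$, $(c,a,b)$, $(b,c,a)$. For $a,b,c\in\T$ call $(a/b,b/c,c/a)$ its \emph{type}. The type determines the matrix up to a factor in $\T$, and it is reversed when we take the adjoint. Put
\[
A=\Circ(1,\bar x,z),\quad B=\Circ(1,\bar u,w),\quad
H=H(A,B)=\begin{bmatrix}A&B\\ B^\ast&-A^\ast\end{bmatrix}.
\]
The types of $A$ and $B$ are $(x,y,z)$ and $(u,v,w)$, so
\begin{equation}\label{gram}
AA^\ast=\Circ(3,\bar\alpha,\alpha),\qquad BB^\ast=\Circ(3,-\bar\alpha,-\alpha).
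\end{equation}
Since circulant matrices commute, $HH^\ast=6I$. Dividing each column, and then each row, by its first entry gives the complex Hadamard matrix
\begin{equation}\label{X}
X_6(x,y,u,v)=\left[\begin{array}{ccc|ccc}
1&1&1&1&1&1\\
1&x/z&y/z&w/z&u/z&v/z\\
1&x/y&x/z&x/u&x/v&x/w\\ \hline
1&x/w&u/z&-1&-u/z&-x/w\\
1&x/u&v/z&-x/u&-1&-v/z\\
1&x/v&w/z&-w/z&-x/v&-1
\end{array}\right].
\end{equation}
With $z=1/(xy)$ and $w=1/(uv)$, this is the matrix of \cite{Sz}.

\begin{lemma}\label{order}
Up to equivalence, an even permutation of $(x,y,z)$ or of $(u,v,w)$ leaves \eqref{X} unchanged, and an odd one transposes it.
\end{lemma}
\begin{proof}
Let $U$ be a unimodular multiple of a power of $\Circ(0,1,0)$. Then
\[
H(AU,B)\sim H,\qquad H(A,B^\ast)\sim H^T,\qquad H(B,A)\sim H.
\]
Indeed, the first matrix is $\Diag(I,U^\ast)\,H\Diag(U,I)$. The second arises from $H^T$ by reversing the order of the rows and columns within each half, as this transposes each circulant block. The third arises from $H$ by exchanging the block columns and negating the lower half. The first relation shows that the class of $H$ depends only on the cyclic order of the type of $A$. By the third, the same holds for $B$. By the second and third, reversing either type transposes the class.
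\end{proof}

\subsection*{The parameter}
The set $\D$ contains the open unit disc. Indeed,
\[
f_\alpha(e^{2\ii\theta})=2\ii e^{3\ii\theta}\bigl(\sin3\theta-\Im[\alpha e^{\ii\theta}]\bigr),
\]
and for $|\alpha|<1$ the last factor alternates in sign at $\theta=\frac\pi6,\frac{3\pi}6,\frac{5\pi}6,\frac{7\pi}6$. So $f_\alpha$, and likewise $f_{-\alpha}$, has three distinct roots in $\T$, and these satisfy \eqref{six}.

To attach one matrix to each $\alpha\in\D$, order the roots of $f_\alpha$ as $e^{\ii\theta_1},e^{\ii\theta_2},e^{\ii\theta_3}$, where
\begin{equation}\label{alcove}
\theta_1\leq\theta_2\leq\theta_3\leq\theta_1+2\pi,\qquad\theta_1+\theta_2+\theta_3=0.
\end{equation}
This is the usual normalization of eigenvalues in $SU(3)$. It is possible in exactly one way: when all real arguments of the roots are listed in non-decreasing order, the sum of three consecutive terms lies in $2\pi\mathbb{Z}$ and grows by $2\pi$ at each step. The $\theta_j$ are continuous in $\alpha$, because they invert a continuous injection defined on the compact triangle \eqref{alcove}. Order the roots of $f_{-\alpha}$ by the same rule, and call the resulting matrix \eqref{X} $X_6(\alpha)$.

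\subsection*{Vanishing subsums}
The \emph{quotient} of two rows, or of two columns, is their entrywise quotient. Its entries are the terms of their inner product. An equivalence changes the quotient of corresponding rows only by a permutation and a common factor in $\T$.

In a circulant matrix, a row divided by its cyclic predecessor is a rearrangement of the type, and so is a column divided by its cyclic successor. Applying this to the four blocks of $H$, we obtain:
\begin{equation}\label{star}
\parbox{0.8\textwidth}{\emph{Any two rows, or two columns, from the same half of $H$, taken in a suitable order, have as their quotient a rearrangement of $(x,y,z,u,v,w)$.}}
\end{equation}
The following is the key to the proof.

\begin{lemma}\label{key}
If three of the six numbers in \eqref{six} have sum $0$, then $\alpha=0$. If two have sum $0$, then $|\alpha|=1$. Hence for $|\alpha|\neq0,1$ no proper nonempty subsum vanishes.
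\end{lemma}
\begin{proof}
All six numbers sum to $0$, so the complement of a vanishing subsum vanishes too. Thus the last claim follows from the first two.

If the vanishing triple is $x,y,z$ or $u,v,w$, then $\alpha=0$. Otherwise we may relabel so that $x+y+u=0=v+w+z$. Conjugating the first equation gives $\bar u=-(x+y)z=uz$, that is, $u^2z=1$. The second gives $z^2u=1$ in the same way. So $u=z$, and $\alpha=x+y+u=0$.

If a vanishing pair lies within $x,y,z$ or within $u,v,w$, then the third number equals $\pm\alpha$, so $|\alpha|=1$. Otherwise, say, $u=-x$, and $0=f_\alpha(x)+f_{-\alpha}(-x)=2(\bar\alpha x-1)$ gives $|\alpha|=1$ again.
\end{proof}

We fix some terminology. A \emph{one-parameter family} is a countable union of smooth arcs and single matrices. This covers everything known before \cite{Sz} except the Fourier families. Up to equivalence, these consist of the matrices
\begin{equation}\label{F}
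\begin{bmatrix}F_3&DF_3\\ F_3&-DF_3\end{bmatrix}
\end{equation}
and their transposes, where $F_3=[e^{2\pi\ii jk/3}]_{j,k=0}^2$ and $D$ is unitary and diagonal. A matrix $K$ \emph{lies on an affine family} if $[K_{jk}e^{\ii sR_{jk}}]$ is Hadamard for all small real $s$, for some real matrix $R$ not of the trivial form $R_{jk}=\rho_j+\sigma_k$. This property is preserved by equivalence and transposition, and every member of a positive-dimensional affine family in the sense of \cite{karol} has it.

We can now state and prove the main result.

\begin{theorem}[cf.\ Theorem 2.2 from \cite{Sz}]\label{main}
The matrices $X_6(\alpha)$ and $X_6^T(\alpha)$, $\alpha\in\D$, form two distinct, continuous, non-affine, two-parameter families of complex Hadamard matrices. Almost all of their members are inequivalent to the matrices known before \cite{Sz}. More precisely, $\D$ contains the open unit disc, and the following hold.
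\begin{enumerate}
\item[(a)] For $\alpha\in\D$, any two roots $x,y$ of $f_\alpha$ and any two roots $u,v$ of $f_{-\alpha}$, the matrix $X_6(x,y,u,v)$ is complex Hadamard, and it is equivalent to $X_6(\alpha)$ or to $X_6^T(\alpha)$.
\item[(b)] $X_6(\alpha)$ is equivalent to a given matrix for only finitely many $\alpha$, and to a member of a given one-parameter family only for a set of $\alpha$ of area zero.
\item[(c)] If $\alpha\neq0$, then $X_6(\alpha)$ is equivalent to no member of either Fourier family.
\item[(d)] If $|\alpha|\neq0,1$, then $X_6(\alpha)$ lies on no affine family.
\item[(e)] If $|\alpha|\neq1$ and $f_\alpha$, $f_{-\alpha}$ have simple roots, then $X_6(\alpha)\not\sim X_6^T(\beta)$ for every $\beta\in\D$. This applies to all $|\alpha|<1$ and to almost all $\alpha\in\D$.
\end{enumerate}
By transposition, {\rm(b)--(d)} hold for $X_6^T(\alpha)$ as well.
\end{theorem}

\begin{proof}
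(a) This follows from \eqref{cubic}, \eqref{gram} and Lemma \ref{order}.

(b) Suppose that $X_6(\alpha)\sim K$. By \eqref{star}, some three entries $q_1,q_2,q_3$ of some row quotient of $K$ are proportional to $x,y,z$. Therefore
\[
\alpha^3=\frac{(q_1+q_2+q_3)^3}{q_1q_2q_3}.
\]
So $\alpha^3$ is the value at $K$ of one of finitely many fixed smooth functions. For a given $K$ this leaves finitely many $\alpha$. If $K$ runs through a one-parameter family, it confines $\alpha^3$, and hence $\alpha$, to a set of area zero.

(c) Among any three rows of \eqref{F}, two begin with different rows of $F_3$, so three entries of their quotient sum to $0$. If $H$ or $H^T$ is equivalent to \eqref{F}, the same is true of its first three rows. Then $\alpha=0$ by \eqref{star} and Lemma \ref{key}.

\smallskip
This already covers what the proof in \cite{Sz} establishes. The two remaining parts supply the claims left unproved there.
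\smallskip

(d) Suppose that $[H_{jk}e^{\ii sR_{jk}}]$ is Hadamard for all small $s$. After subtracting a matrix of trivial form, we may assume that the first row and column of $R$ vanish. We must show that $R=0$. If $q$ is the quotient of two distinct rows $j$ and $k$ of $H$, then
\[
\sum_{l=1}^6 q_l\,e^{\ii s(R_{jl}-R_{kl})}=0.
\]
Exponentials with different frequencies are linearly independent, so the $q_l$ belonging to each frequency sum to $0$. For rows from the same half, \eqref{star} and Lemma \ref{key} allow only one frequency, which is $R_{j1}-R_{k1}=0$. Thus rows of $R$ from the same half are equal, and likewise columns. So $R$ is a constant $r$ on the lower right block and vanishes elsewhere. Orthogonality of the two halves now reads $(1-e^{-\ii sr})AB=0$. But $AB\neq0$, since by \eqref{gram} the $(1,2)$ entry of $AB(AB)^\ast=AA^\ast BB^\ast$ is $-\alpha^2$. Hence $r=0$.

(e) Write $\Delta(a,b,c)=(b-a)(c-a)(c-b)$, and put
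\[
J(K)=\sum_q\ \sum_{l<m<n}\bigl|\Delta(q_l^2,q_m^2,q_n^2)\bigr|^2,
\]
where $q$ runs through the quotients of the $15$ pairs of rows of $K$. The order within a pair is immaterial, and $J$ is invariant under equivalence. We compute $J(H^T)-J(H)$.

By \eqref{star}, the pairs from the same half cancel in this difference. A simultaneous cyclic shift of the rows and columns in both halves fixes $H$. So the nine other pairs contribute three times as much as the pairs $\{1,4\}$, $\{1,5\}$, $\{1,6\}$, whose quotients we read off from the last three rows, or columns, of \eqref{X}. Each of these consists of
\[
\pm1,\qquad\pm x/u',\qquad\pm w'/z,
\]
where $(u',v',w')$ runs through the odd permutations of $(u,v,w)$ for the rows, and through the even ones for the columns. As $xz/(u'w')=v'/y$, the corresponding inner sum is $8|x^2-u'^2|^2|y^2-v'^2|^2|z^2-w'^2|^2$. Hence
\[
J(H^T)-J(H)=24\det\bigl[\,|a-b|^2\,\bigr]_{a=x^2,y^2,z^2;\ b=u^2,v^2,w^2}.
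\]
Since $|a-b|^2=-\bar ab+2-a\bar b$, this matrix is $V\Diag(-1,2,-1)W^\ast$, where $V$ has rows $(\bar a,1,a)$ and $W$ has rows $(\bar b,1,b)$. Vandermonde's formula and $(x+y)(y+z)(z+x)=f_\alpha(\alpha)=|\alpha|^2-1$ give
\[
\det V=\Delta(x^2,y^2,z^2)=(|\alpha|^2-1)\Delta(x,y,z),
\]
and similarly for $W$. Therefore
\begin{equation}\label{sign}
J(H^T)-J(H)=48\,(|\alpha|^2-1)^2\,\Delta(x,y,z)\,\overline{\Delta(u,v,w)}.
\end{equation}
In the order \eqref{alcove} we have $\Delta(x,y,z)=-8\ii\prod_{j<k}\sin\frac{\theta_k-\theta_j}{2}$, a nonnegative multiple of $-\ii$, and the same is true of $\Delta(u,v,w)$. So the invariant $J(K^T)-J(K)$ is nonnegative at every $X_6(\beta)$, and hence nonpositive at every $X_6^T(\beta)$. Under the hypotheses of (e) it is positive at $X_6(\alpha)$, which proves the inequivalence. Finally, we have seen that the roots are simple for $|\alpha|<1$, and a multiple root puts $\alpha$ on one of the curves $\pm(2t+t^{-2})$, $t\in\T$, which have area zero.
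\end{proof}

\section{Connections to the Fourier and Di\c{t}\u{a} families}

The exceptions in parts (c) and (d) of Theorem \ref{main} cannot be removed. At $\alpha=0$ one does obtain a member of a Fourier family \cite[Lemma 3.1]{Sz}. Together with part (c), this shows that $\alpha=0$ is the only point of intersection, as was expected in \cite{Sz}.

For $\alpha=e^{2\ii s}$ on the unit circle, \eqref{six} is solved by
\[
(x,y,z)=(-\ii e^{-\ii s},e^{2\ii s},\ii e^{-\ii s}),\qquad
(u,v,w)=(e^{-\ii s},-e^{2\ii s},-e^{-\ii s}).
\]
The arguments of the entries of \eqref{X} are then affine functions of $s$, not all constant, so $X_6(\alpha)$ lies on an affine family. It is Di\c{t}\u{a}'s family, in the $2$-circulant form found by Zauner \cite{Z} (see \cite[Proposition 3.3]{Sz}). Thus $X_6(\alpha)$ lies on an affine family if and only if $\alpha=0$ or $|\alpha|=1$.

\end{document}
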